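# Separation of coupled perturbations of charged rotating black holes in string theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a charged rotating black hole, perturbations of the metric mix with those of the matter fields. We separate the full linearized equations for the metric, two-form, dilaton, gauge fields and moduli around the electrically charged rotating black holes of low-energy string theory on a torus. The result holds in every dimension $D\ge4$, with two independent charges and nonzero spins of distinct magnitudes, and includes the Kerr–Sen family. An $O(2,2)$ transformation turns the coupled system into a deformed Lichnerowicz equation on the neutral Myers–Perry metric. We solve it with one scalar potential, whose factors obey explicit second-order ordinary differential equations. At most two algebraic conditions select the polarization, and all fields follow from the potential by differentiation. When both charges are nonzero, the separated modes are locally complete: up to gauge, they reproduce any solution to any finite order at a generic point.

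*Introduction.—* The stability and ringdown of Kerr black holes are tractable because their perturbations reduce to ordinary differential equations [1]. For Myers–Perry (MP) black holes [2], the principal tensor [3] gives such a reduction for vector fields [4,5], and gravity has followed only recently. Santos treated a sector of the singly spinning solution [6]. Zhao and Lyu separated the five-dimensional problem with two spins and found commuting angular operators in higher dimensions [7]. Massive spin-two fields were separated on Kerr [8]. Scalar potentials for the metric perturbation were then found by Gray, Skoupý and Witzany in four dimensions [9], and by Lyu and Zhao for MP–(A)dS black holes in all $D\ge5$ [10].

These results concern Einstein metrics. With charge, the coupled equations have been separated for Kerr–Newman [11] and in five-dimensional supergravity [12,13], including its three-charge black holes [13]. We know of no such result in $D\ge6$, apart from Kaluza–Klein black holes, which are vacuum strings in one more dimension. The natural candidates are the solutions of Sen [14] and of Cvetič and Youm [15]. Their hidden symmetry involves torsion [16], and it has been used to separate test fields [16–18].

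In this Letter, we separate all bosonic perturbations of these black holes in arbitrary dimension. We move the charges from the geometry into the derivative operators, so that the ordinary principal tensor of the neutral metric becomes available. The two indices of the perturbation then couple with opposite signs to the stationary Killing vector. An algebraic exchange of the two indices compensates for this mismatch and leads to a scalar potential. The vacuum potential of [10] is recovered as a limit. We also prove a completeness statement for the separated modes. Proofs are given in the Supplemental Material (SM).

*Model and setup.—* We consider the action $\int\sqrt{-G}\,e^{-2\Phi}[R+4(\partial\Phi)^2-\tfrac1{12}H^2]$, with $H=\mathrm dB$, on $\mathcal M\times T^d$. Here $d\ge1$ and $\dim\mathcal M=D=2n+\epsilon\ge4$, with $\epsilon=0,1$. The components of $G$ and $B$ along the torus are the $D$-dimensional gauge fields and moduli.

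The seed solution is the MP metric $g$ times a flat torus, with $B=\Phi=0$. Its mass parameter is $\mu$, and its spins $a_j$, $j=1,\dots,n-1+\epsilon$, are nonzero and distinct in magnitude. We use Boyer–Lindquist $t,\phi_j$ and canonical coordinates $y_1,\dots,y_n$ [3,19]. The radius is $y_n=r$, and the others are imaginary latitudes, such as $y_1=\mathrm ia\cos\theta$ for Kerr. With $\Pi(y)=\prod_j(y^2+a_j^2)$, define

$$X_\alpha=\frac{\Pi}{y^{2\epsilon}}-\delta_{\alpha n}\,\mu\,y^{1-\epsilon},\qquad V=\frac{\Pi}{y^{2\epsilon}}\Big(\partial_t+\sum_j\frac{a_j\,\partial_{\phi_j}}{y^2+a_j^2}\Big).\tag{1}$$

A star denotes the value of $y^{2\epsilon}$ times a quantity at $y=0$, and $c=X_*=\prod_ja_j^2$. The inverse metric is

$$g^{-1}=\sum_\alpha\frac1{U_\alpha}\Big(X_\alpha\partial_\alpha^2-\frac{V_\alpha^2}{X_\alpha}\Big)+\epsilon\,\frac{\Theta}{c}V_*^2 ,\tag{2}$$

where the $\alpha$th term is evaluated at $y_\alpha$, $U_\alpha=\prod_{\beta\ne\alpha}(y_\alpha^2-y_\beta^2)$ and $\Theta=\sum_\alpha(y_\alpha^2U_\alpha)^{-1}$. The principal two-form $h$, regarded as an endomorphism, has null eigenvectors $\ell^\pm_\alpha=\partial_\alpha\mp V_\alpha/X_\alpha$ with eigenvalues $\pm y_\alpha$. In odd dimensions it annihilates $V_*$. It satisfies

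$$\nabla_ch_{ab}=g_{ca}\xi_b-g_{cb}\xi_a,\qquad \xi=\partial_t .\tag{3}$$

Charges are added by independent left and right boosts $\delta_\pm$ along a torus direction $z$ [14,15,20]. This $O(2,2)$ transformation, specified in the SM, produces two frames. Put $t_\pm=\cosh\delta_\pm\,\partial_t+\sinh\delta_\pm\,\partial_z$. For $v$ tangent to $\mathcal M$,

$$\rho_\pm v=v-v^t\partial_t+\tfrac12v^t(t_++t_-)\mp\tfrac12(\xi\cdot v)(t_+-t_-),\tag{4}$$

while $\rho_\pm\partial_z=\sinh\delta_\pm\,\partial_t+\cosh\delta_\pm\,\partial_z$ and the other torus directions are fixed. Either map takes an orthonormal frame of the seed to one of the charged metric $G$, and

$$e^{-2\Phi}=\det\rho_\pm=1+\frac{\mu r^{1-\epsilon}}{U_n}\sinh^2\frac{\delta_+-\delta_-}2 .$$

The momentum and winding charges are proportional to $\sinh(\delta_+\pm\delta_-)$. Rotations of the torus directions give general electric charge vectors. The Kerr–Sen family has $\delta_+=0$.

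*Perturbation equations.—* We collect the perturbations in a tensor without index symmetry and a scalar,

$$\gamma(v,v')=\delta(G+B)(\rho_+v,\rho_-v'),\qquad \chi=\delta\Phi-\tfrac14\operatorname{tr}(G^{-1}\delta G).\tag{5}$$

For $D\le9$, the bosonic sector of heterotic supergravity with abelian gauge fields is the truncation with $d=26-D$ in which the first index takes only $10-D$ internal values.

Take the Fourier factor $e^{-\mathrm i\omega t+\mathrm ik_zz+\mathrm i\sum m_j\phi_j}$. Black hole perturbations have $k_z=0$, and $k_z\ne0$ describes the associated black string. Define

$$\begin{gathered}\omega_\pm=\omega\cosh\delta_\pm-k_z\sinh\delta_\pm,\qquad M_\pm=k_z\cosh\delta_\pm-\omega\sinh\delta_\pm,\\ k=-\tfrac{\mathrm i}2(\omega_++\omega_-),\qquad q=\tfrac{\mathrm i}2(\omega_+-\omega_-),\qquad M^2=\tfrac12(M_+^2+M_-^2),\end{gathered}\tag{6}$$

so that $M_\pm^2=M^2\pm2qk$. From now on all contractions use the seed metric, and $\nabla$ is its connection *with $\partial_t$ replaced by $k$*. The frames (4) then give the derivatives

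$$D^\pm_a=\nabla_a\pm q\,\xi_a,\qquad D^\pm_z=\mathrm iM_\pm .\tag{7}$$

Let $F_{ab}=\nabla_a\xi_b$. A subscript $+$ or $-$ on $F$ or $h$ denotes its action on the first or second index of $\gamma$. We set

$$\mathcal L_0=\Box+q^2\xi^2,\qquad \mathcal L=\mathcal L_0+2q(F_+-F_-)+2\mathcal R,\qquad(\mathcal R\gamma)_{ab}=R_{acbd}\gamma^{cd}.$$

In transverse gauge, which can always be reached locally, the complete linearized equations are

$$(\mathcal L-M^2)\gamma=0,\qquad D^{+\hat a}\gamma_{\hat a\hat b}=0=D^{-\hat b}\gamma_{\hat a\hat b},\qquad\chi=0,\tag{8}$$

where hatted indices include the torus. For $q\ne0$ the metric and two-form perturbations are coupled.

*Scalar potential and polarization.—* Call a constant torus vector $\mathsf n$ a spectator for the first or second index if $\mathsf n\cdot D^+=0$ or $\mathsf n\cdot D^-=0$, respectively. The modes fall into sectors $s=0,1,2$, according to the number of indices along $\mathcal M$. Each mode is built from a scalar $Z$ and $s$ vectors

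$$A_i=(u_i-h)^{-1}(\nabla-\kappa_i\xi)Z,\qquad i=1,\dots,s,\tag{9}$$

with constants $u_i\ne0$ and $\kappa_i$. This extends the vector ansatz of [4,5].

For $s=0$ we take $\gamma=Z\,\mathsf n\otimes\mathsf n'$. For $s=1$ we take $\gamma=A_1\otimes\mathsf n$ with $\kappa_1=-q$, or $\gamma=\mathsf n\otimes A_1$ with $\kappa_1=q$. The sector $s=2$ contains the graviton. There we assume $q\ne0$ and $u_1^2\ne u_2^2$, and set

$$\kappa_1=-\kappa_2=\kappa,\qquad \kappa^2+\frac{2\kappa}{u_1-u_2}=q^2,\qquad A^\pm=\frac12\sum_{i=1}^2\Big(1\mp\frac q{\kappa_i}\Big)A_i .\tag{10}$$

The perturbation has no torus components and is determined algebraically by

$$\big[(u_1+u_2-h_+-h_-)\gamma\big]_{ab}=D^+_aA^-_b+D^-_bA^+_a .\tag{11}$$

Put $T_i=\xi\cdot A_i$ and $S_i=(\nabla-\kappa_i\xi)\cdot A_i$. In every sector, the system (8) follows from the scalar conditions

$$(\mathcal L_0-M^2)Z+2\sum_iT_i=0,\qquad S_i=2u_i\sum_{j\ne i}\frac{T_i-T_j}{u_i^2-u_j^2}.\tag{12}$$

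*Radial and angular separation.—* Let $Z$ be the Fourier factor times $\prod_\alpha R_\alpha(y_\alpha)$. On this mode $V$ acts as multiplication by

$$w(y)=\frac{\Pi}{y^{2\epsilon}}\Big(k+\mathrm i\sum_j\frac{a_jm_j}{y^2+a_j^2}\Big).$$

Introduce $Q=\prod_{i=1}^s(u_i^2-y^2)$ and

$$C(y)=M^2y^{2n-2}+\sum_{j=0}^{n-2}C_jy^{2j}+\frac{\epsilon}{y^2}\Big[\sum_i\frac{2(w_*+\kappa_ic)}{u_i}-\frac{w_*^2}c-q^2c\Big],$$

where $C_0,\dots,C_{n-2}$ are the separation constants. The radial and angular equations all have the form

$$\frac Q{y^\epsilon}\Big(\frac{y^\epsilon X_\alpha R_\alpha'}Q\Big)'+\Big[\sum_i\frac{2u_i(w+\kappa_iX_\alpha)}{u_i^2-y^2}-\frac{w^2}{X_\alpha}-q^2X_\alpha-C\Big]R_\alpha=0 .\tag{13}$$

With $\mathfrak d=\partial_y-(1-\epsilon)/y$, the polarization conditions are

$$\Big[C+\mathfrak dw+\kappa_i(\mathfrak dX-2w)-\sum_{j\ne i}\frac{2w}{u_i+u_j}\Big]_{y=u_i}=0 .\tag{14}$$

Since $\mathfrak d$ annihilates the mass term in (1), $\mathfrak dX_\alpha$ is independent of $\alpha$.

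Our first result is the following. *For any complex Fourier labels, every solution of (13) and (14) gives, through (9)–(11), a solution of the full linearized field equations wherever the $u_i-h$ are invertible. If $s=2$ and $M_+M_-\ne0$, this solution is not pure gauge unless $Z=0$.*

*Local completeness.—* Our second result is that these modes account for all local degrees of freedom. *Let $\delta_+\ne\pm\delta_-$, let $x$ be an exterior point where the canonical coordinates are regular, and let $K\ge0$. Any smooth solution of the linearized equations near $x$ that is independent of the torus coordinates can be put in transverse gauge. Its derivatives through order $K$ at $x$ then agree with those of a finite sum of separated modes and a pure gauge solution.*

Real $\omega$, integer $m_j$ and $k_z=0$ suffice, and the Kerr–Sen family is included. For $M_+M_-\ne0$ the proof produces $(D-1)^2$ tensor branches and $D-1$ branches for each vector. With the scalars, they supply all $(D+d-2)^2$ polarizations of the theory. As in any local statement, no boundary conditions are imposed on the modes.

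*Boundary conditions and reconstruction.—* At a simple zero of $X_\alpha$ the exponents of (13) are $\pm w/X_\alpha'$. They equal $\pm m_j/2$ at the axes, and the upper sign is ingoing at a nonextremal horizon. At infinity the radial solutions behave as $\exp(\pm\mathrm ir\sqrt{\omega^2-k_z^2})$ times powers of $r$.

The zeros of the operator on the left of (11) cause no singularities, as Eq. (S14) shows. If $Z$ is smooth and the $u_i$ avoid the eigenvalues of $h$, which is automatic for nonreal $u_i^2$, then $\delta G$, $\delta B$ and $\delta\Phi$ are smooth on the whole exterior, including the axes.

*Vacuum limit.—* As $q\to0$, the branch $\kappa\to-2/(u_1-u_2)$ of (10) has $A^+=A^-$, so $\gamma$ becomes symmetric. Equations (9), (11) and (12) then reduce to Eqs. (2), (5) and (4) of [10] at zero cosmological constant, with field mass $M$ and their parameters equal to $-\mathrm iu_i$. For $D=5$ and $M=0$, that reference relates the potential to the separated curvature equations of [7].

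*Discussion.—* Separation of gravitational perturbations thus survives the addition of electric charge in every dimension, although all bosonic fields mix. Besides changing the effective frequency and masses, the charges enter through the single number $q$. It deforms the relation (10) between the two polarization parameters and adds no new singular points to the separated equations.

Several questions remain open. We have not proved a convergent global mode expansion, and our completeness proof excludes the single-charge solutions $\delta_+=\pm\delta_-$, where $q$ vanishes for $k_z=0$. Coincident spins need additional harmonics, as they do in vacuum [10]. Magnetic charges are not generated by (4) and lie outside the construction. Within its range, Eqs. (13) and (14) allow quasinormal modes and the instabilities of rapidly rotating charged holes and strings to be studied with ordinary differential equations.

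---

# Supplemental Material

## I. Linearized equations on the charged background

In this section all indices and divergences include the torus directions.

**Notation.** We use $[\nabla_a,\nabla_b]v_c=R_{abc}{}^dv_d$ and define

$$(\mathcal G_+v)_{ab}=D^+_av_b,\quad(\mathcal G_-v)_{ab}=D^-_bv_a,\quad(\mathrm{div}_+\gamma)_b=D^{+a}\gamma_{ab},\quad(\mathrm{div}_-\gamma)_a=D^{-b}\gamma_{ab}.$$

On vectors, $\mathcal L_\pm=\mathcal L_0\pm2qF$. Transposition combined with $q\to-q$ and $M_+\leftrightarrow M_-$ exchanges the two signs, so it suffices to check each identity for one of them. Equation (7) gives

$$[D^\pm_a,D^\pm_b]=[\nabla_a,\nabla_b]\pm2qF_{ab},\qquad[D^+_a,D^-_b]=[\nabla_a,\nabla_b].\tag{S1}$$

The Lie derivative along $\xi$ equals $k$, so $\nabla_\xi=k-F_{\rm tot}$, where $F_{\rm tot}$ acts on every index. Hence

$$D^\pm\!\cdot D^\pm=\mathcal L_0-M^2\mp2qF_{\rm tot}.\tag{S2}$$

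Ricci flatness implies $\nabla^aR_{abcd}=0=\nabla^aF_{ab}$. Commuting derivatives with (S1) therefore gives $(D^+\!\cdot D^++4qF_++2\mathcal R)\mathcal G_+=\mathcal G_+\,D^+\!\cdot D^+$, and the same relation without $\mathcal R$ on scalars. By (S2),

$$\mathcal L\,\mathcal G_\pm=\mathcal G_\pm\mathcal L_\mp,\qquad\mathcal L_\pm D^\pm Z=D^\pm\mathcal L_0Z .\tag{S3}$$

Taking adjoints shows that the divergences intertwine the wave operators in the same way.

**Generalized frames.** We use the following facts from [21]. The fields $(G,B)$ split $T\oplus T^*$ into subbundles $C_+$ and $C_-$, spanned by $v+(G+B)(v,\cdot)$ and $v-(G+B)(\cdot,v)$. Consider a generalized connection $D$ that preserves this splitting and the natural pairing, and reproduces the divergence defined by $\sqrt{-G}e^{-2\Phi}$. Suppose also that it is torsion free, meaning that the Dorfman bracket obeys

$$\langle[X,Y],W\rangle=\langle D_XY-D_YX,W\rangle+\langle D_WX,Y\rangle .\tag{S4}$$

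For any such connection, the equations for $G$ and $B$ are $\mathsf R_{ab}v^a\equiv[D^+_a,D^-_b]v^a=0$ for all $v\in C_+$, where $D^\pm$ differentiates along $C_\pm$. The dilaton equation is the vanishing of a scalar whose gradient, by the Bianchi identity, is proportional to $D^{+a}\mathsf R_{ab}$. General linearizations of these equations appear in [22]; we derive the case we need directly.

Let $\mathcal O$ boost the pair $(\partial_t\mp\mathrm dt,\ \partial_z\pm\mathrm dz)$ with rapidity $\delta_\pm$ and fix the other coordinate vectors and one-forms. Let $e_a$ be an orthonormal frame of the seed, independent of $t$ and $z$. The charged solution is defined by the frames $E^\pm_a=\mathcal O(e_a\pm e_a^\flat)$ of $C_\pm$, with the density unchanged. Their vector parts are $\rho_\pm e_a$.

On sections independent of $t$ and $z$, the map $\mathcal O$ preserves the pairing, bracket and divergence. The Levi-Civita spin connection of the seed, used on both $C_+$ and $C_-$, is therefore an admissible connection for the charged solution. Only the frame derivatives change. On a Fourier mode $t_\pm\to-\mathrm i\omega_\pm$, and (4) gives (7).

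**Variation.** The perturbation (5) changes the frames by $\delta E^+_a=-\frac12\gamma_a{}^bE^-_b$ and $\delta E^-_b=-\frac12\gamma^a{}_bE^+_a$. Let a prime denote $-2\delta$ at fixed frame components. By (S4), $\langle D_XY,W\rangle=\langle[X,Y],W\rangle$ for $X\in C_\mp$ and $Y,W\in C_\pm$. Varying the three arguments and applying (S4) again gives

$$\begin{aligned}(D^-_bv_a)'&=\gamma^c{}_bD^+_cv_a-v^c(D^+_c\gamma_{ab}-D^+_a\gamma_{cb}),\\ (D^+_a\bar v_b)'&=\gamma_a{}^cD^-_c\bar v_b-\bar v^c(D^-_c\gamma_{ab}-D^-_b\gamma_{ac}),\end{aligned}$$

for $v\in C_+$ and $\bar v\in C_-$. Also $(D^+_av^a)'=D^{-b}(\gamma_{ab}v^a)+4v^aD^+_a\chi$, and $(D^-_bf)'=\gamma^a{}_bD^+_af$ on functions. Insert these into the commutator, taking $v$ independent of $t$ and $z$. The result is

$$\begin{aligned}\mathsf R'_{ab}v^a={}&v^a\big[D^{+c}(D^+_c\gamma_{ab}-D^+_a\gamma_{cb})-D^-_bD^{-c}\gamma_{ac}-4D^+_aD^-_b\chi\big]\\&+\gamma^{ac}[\nabla_c,\nabla_b]v_a+(D^+_c\gamma_{ab}-D^-_c\gamma_{ab})\nabla^cv^a .\end{aligned}$$

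Since $\nabla_\xi v=-Fv$, the second line is $v^a(\mathcal R\gamma+2qF_+\gamma)_{ab}$. Reordering $D^{+c}D^+_a$ produces the same expression once more. With (S2), the linearized equation becomes

$$(\mathcal L-M^2)\gamma=\sum_\pm\mathcal G_\pm\big(\mathrm{div}_\pm\gamma+2D^\mp\chi\big).\tag{S5}$$

Taking $\mathrm{div}_+$ and using the Bianchi identity identifies the dilaton equation as

$$4(\mathcal L_0-M^2)\chi+D^{+a}D^{-b}\gamma_{ab}=0 .\tag{S6}$$

Both equations follow from (8). They also hold for fields that are not Fourier modes, with $k$, $q$ and $M_\pm$ read as first-order derivatives in $t$ and $z$.

**Gauge fixing.** Gauge transformations act by $\delta\gamma=\mathcal G_+\Lambda^-+\mathcal G_-\Lambda^+$ and $\delta\chi=-\frac14\sum_\pm D^\pm\!\cdot\Lambda^\pm$. Solve the wave equations

$$(\mathcal L_\mp-M^2)\Lambda^\mp=-\mathrm{div}_\pm\gamma-2D^\mp\chi$$

with Cauchy data for which $D^\pm\!\cdot\Lambda^\pm-2\chi$ and its normal derivative vanish. As in vacuum, choosing such data only requires solving a spatial divergence equation. By (S3) and (S6), these two quantities obey the homogeneous wave equation, so they vanish locally. The transformed fields satisfy (8).

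## II. Reconstruction from the scalar potential

In Secs. II and III, indices and divergences refer to $\mathcal M$ alone. We assume (12) and prove (8).

**Scalar and vector modes.** For $s=0$ there is nothing to prove. Equation (3) gives $\Box h=2F$, and the stationarity of $h$ gives $[F,h]=0$. The product rule then yields

$$[\mathcal L_\pm,h]v=2D^\pm(\xi\cdot v)-2\xi\,D^\pm\!\cdot v .\tag{S7}$$

For $s=1$ we have $(u_1-h)A_1=D^\pm Z$. By (S3) and (S7),

$$(u_1-h)(\mathcal L_\pm-M^2)A_1=D^\pm\big[(\mathcal L_0-M^2)Z+2T_1\big]-2\xi S_1=0 .$$

Together with $D^\pm\!\cdot A_1=S_1=0$, this is (8).

**Exchange identities.** For $s=2$ put $\eta=1/(2q)$ and

$$\mathcal X_\pm=h_\pm\pm\eta\,\mathsf r,\qquad\mathsf r\gamma=\gamma^{\mathsf T}-g\operatorname{tr}\gamma .$$

The operator $\mathsf r$ is the two-site interaction of an orthogonal Gaudin model [23]. It commutes with $h_++h_-=\mathcal X_++\mathcal X_-$. Let $\iota_\pm$ contract $\xi$ with the first or second index. Then

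$$\begin{aligned}\mathcal X_\mp\mathcal G_\pm v&=\mathcal G_\pm(hv)\mp\eta\,\mathcal G_\mp v\pm\eta\,g\,D^\mp\!\cdot v,\\ \mathrm{div}_\pm\mathcal X_\mp\gamma&=h\,\mathrm{div}_\pm\gamma\mp\eta\,\mathrm{div}_\mp\gamma\pm\eta D^\mp\operatorname{tr}\gamma,\\ \iota_\pm\mathcal X_\mp\gamma&=h\,\iota_\pm\gamma\mp\eta\,\iota_\mp\gamma\pm\eta\,\xi\operatorname{tr}\gamma .\end{aligned}\tag{S8}$$

The third line is algebraic. For the first two, Eq. (3) and $D^+-D^-=2q\xi$ give

$$\begin{aligned}h_-\mathcal G_+v&=\mathcal G_+(hv)+\mathsf a,&\mathsf r\,\mathcal G_+v&=\mathcal G_-v-gD^-\!\cdot v+2q\,\mathsf a,\\ \mathrm{div}_+h_-\gamma&=h\,\mathrm{div}_+\gamma+\mathsf b,&\mathrm{div}_+\mathsf r\gamma&=\mathrm{div}_-\gamma-D^-\operatorname{tr}\gamma+2q\,\mathsf b,\end{aligned}$$

with $\mathsf a=v\otimes\xi-g\,\xi\cdot v$ and $\mathsf b=\iota_-\gamma-\xi\operatorname{tr}\gamma$. The choice $\eta=1/(2q)$ cancels $\mathsf a$ and $\mathsf b$. We also use

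$$\mathrm{div}_\pm\mathcal G_\mp v=D^\mp(D^\pm\!\cdot v),\qquad\iota_\pm\mathcal G_\mp v=D^\mp(\xi\cdot v)-Fv .\tag{S9}$$

Differentiating (3) gives $[\nabla_c,\nabla_d]h_{ab}=g_{da}F_{cb}-g_{db}F_{ca}-g_{ca}F_{db}+g_{cb}F_{da}$. It follows that

$$[\mathcal R,h_+]\gamma=(F_--F_+)\gamma^{\mathsf T}+F\operatorname{tr}\gamma+g\,F^{cd}\gamma_{cd}.$$

This operator changes sign under conjugation by transposition, so $[\mathcal R,h_++h_-]=0$. The calculation leading to (S7) now gives

$$[\mathcal L,h_++h_-]\gamma=2\sum_\pm\mathcal G_\pm\iota_\pm\gamma-2\,\xi\otimes\mathrm{div}_+\gamma-2\,\mathrm{div}_-\gamma\otimes\xi .\tag{S10}$$

**The vectors $A^\pm$.** Write $\sigma=u_1+u_2$ and $\Delta=u_1-u_2$, so that $\kappa^2-q^2=-2\kappa/\Delta$. Define

$$\nu_\pm=\frac\sigma2\pm\eta\,\frac{\kappa^2+q^2}{\kappa^2-q^2},\qquad(\mathcal Nv)^\pm=(\nu_\pm-h)v^\pm\mp\eta\,v^\mp ,$$

where $\mathcal N$ acts on pairs of vectors. Then $\nu_++\nu_-=\sigma$ and $\nu_+\nu_-+\eta^2=u_1u_2$. The determinant of $\mathcal N$ as a $2\times2$ matrix is thus $(u_1-h)(u_2-h)$, and $\mathcal N$ is invertible.

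Let $\alpha_i^\pm=\frac12(1\mp q/\kappa_i)$ be the coefficients in (10). They obey $(\nu_\pm-u_i)\alpha_i^\pm=\pm\eta\alpha_i^\mp$, $\sum_i\alpha_i^\pm=1$ and $\sum_i\alpha_i^\pm\kappa_i=\mp q$. Hence (9) gives

$$(\mathcal NA)^\pm=D^\pm Z .\tag{S11}$$

Next, $D^\pm\!\cdot A^\pm=\sum_i\alpha_i^\pm S_i-(T_1-T_2)/\Delta$. By (12), $S_{1,2}=(T_1-T_2)(1/\Delta\pm1/\sigma)$. Therefore

$$D^\pm\!\cdot A^\pm=\mp\vartheta,\qquad\vartheta=\frac{q(T_1-T_2)}{\kappa\sigma}=\frac{\xi\cdot(A^--A^+)}\sigma .\tag{S12}$$

**Tensor modes.** Since $\sigma\ne0$, the operator $\Sigma=\sigma-h_+-h_-$ is invertible on a dense open set, where we work first. The trace of (11), with (S12), gives $\eta\operatorname{tr}\gamma=\vartheta$. By (S8), (S11) and (S12),

$$(\nu_--\mathcal X_-)\mathcal G_+A^--(\nu_+-\mathcal X_+)\mathcal G_-A^+=\mathcal G_+D^-Z-\mathcal G_-D^+Z=0 .$$

Now $\Sigma$ is the sum of the two operators $\nu_\pm-\mathcal X_\pm$ and commutes with each. Applying them to (11) and cancelling $\Sigma$ splits that equation into

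$$(\nu_\pm-\mathcal X_\pm)\gamma=\mathcal G_\pm A^\mp .\tag{S13}$$

Eliminating $\gamma^{\mathsf T}$ between the upper equation and the transpose of the lower one gives

$$(u_1-h_+)(u_2-h_+)\gamma=(\nu_--h_+)(\mathcal G_+A^--\vartheta g)+\eta\big[(\mathcal G_-A^+)^{\mathsf T}+\vartheta g\big].\tag{S14}$$

Thus $\gamma$ extends smoothly across the zeros of $\det\Sigma$, and the equations below extend by continuity.

Apply $\mathrm{div}_\mp$ to (S13) and use (S8) and (S9). The gradients of $\vartheta$ cancel, leaving $\mathcal N(\mathrm{div}_-\gamma,\mathrm{div}_+\gamma)=0$. Hence $\gamma$ is transverse.

For the wave equation, define $W^\pm=(\mathcal L_\pm-M^2)A^\pm+2\iota_\mp\gamma$. Apply $\mathcal L_--M^2$ to the lower equation of (S11), using (S3), (S7) and $\mathcal L_-=\mathcal L_+-4qF$. This gives

$$(\nu_--h)(\mathcal L_--M^2)A^-+\eta(\mathcal L_+-M^2)A^+=D^-\big[(\mathcal L_0-M^2)Z+2\xi\cdot A^-\big]-2\vartheta\xi+2FA^+ .$$

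Contracting the lower equation of (S13) with $\iota_+$ gives

$$(\nu_--h)\iota_+\gamma+\eta\,\iota_-\gamma=D^-(\xi\cdot A^+)+\vartheta\xi-FA^+ .$$

Add twice the second identity to the first. Since $A^++A^-=A_1+A_2$, the right side vanishes by (12). The mirror calculation completes $\mathcal NW=0$, so $W^\pm=0$. Finally, (11), (S3) and (S10) give

$$\Sigma(\mathcal L-M^2)\gamma=\mathcal G_+W^-+\mathcal G_-W^+=0 ,$$

which proves (8).

**The modes are not pure gauge.** Let $M_+M_-\ne0$. The combination

$$M_+M_-\gamma_{ab}+\mathrm iM_-D^+_a\gamma_{zb}+\mathrm iM_+D^-_b\gamma_{az}-D^+_aD^-_b\gamma_{zz}$$

is gauge invariant, so an $s=2$ mode is pure gauge only if $\gamma=0$. In that case $(\mathcal L_\mp-M^2)A^\mp=0$, and (S13) gives $0=\mathrm{div}_\pm\mathcal G_\pm A^\mp=M_\pm^2A^\mp$. Then (S11) gives $D^\pm Z=0$, whose difference is $2q\xi Z=0$.

## III. Obtaining the radial and angular equations

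We show that (13) and (14) imply (12). From (2), $g(\ell_\alpha^+,\ell_\alpha^-)=2U_\alpha/X_\alpha$ and $\xi\cdot\ell_\alpha^\pm=\pm1$. In odd dimensions, also $\xi\cdot V_*=-c$. The function $\sqrt{|g|}/U_\alpha$ depends on $y_\alpha$ only through a factor $y_\alpha^\epsilon$. Set

$$f_i=\frac1{u_i^2-y^2},\qquad w_i=w+\kappa_iX,\qquad\tilde\partial=y^{-\epsilon}\partial\,y^\epsilon,\qquad\mathcal T_i=f_i\,(yX\partial+u_iw_i).$$

The part of $A_i$ in the $\alpha$th plane is

$$\frac{X}{2U_\alpha}\Big[\ell_\alpha^+\frac{\partial+w_i/X}{u_i-y}+\ell_\alpha^-\frac{\partial-w_i/X}{u_i+y}\Big]Z .$$

Take its contraction with $\xi$ and its divergence, using $f_i'=2yf_i^2$. Each of $\mathcal L_0Z$, $T_i$ and $S_i$ then has the form $\sum_\alpha U_\alpha^{-1}\mathsf O_\alpha Z$, with the one-variable operators

$$\begin{aligned}\mathcal L_0Z:&\quad\tilde\partial X\partial-w^2/X-q^2X,\\ T_i:&\quad\mathcal T_i,\\ S_i:&\quad u_if_i\big[\tilde\partial X\partial-w_i^2/X+2\mathcal T_i+(y/u_i)\,\mathfrak dw_i\big].\end{aligned}\tag{S15}$$

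In odd dimensions the direction $V_*$ adds $\Theta Z$ times $w_*^2/c+q^2c$, $-w_{i*}/u_i$ and $w_{i*}^2/(cu_i)$, respectively. In each case this exactly removes the $y^{-2}$ pole of the undifferentiated term in (S15).

Equation (13) can be written as

$$\mathcal DR\equiv\Big[\tilde\partial X\partial-\frac{w^2}X-q^2X+2\sum_i\mathcal T_i-C\Big]R=0 .$$

The $y^{-2}$ coefficient of $C$ was chosen so that the undifferentiated term of $\mathcal D$ has no pole at $y=0$. The first equation of (12) now follows from

$$\sum_\alpha\frac{y_\alpha^{2j}}{U_\alpha}=\delta_{j,n-1},\qquad0\le j\le n-1.\tag{S16}$$

For the second equation, take $s=2$ and $i=1$. The identities $f_1-f_2=-\sigma\Delta f_1f_2$ and $u_1w_1-u_2w_2=\Delta w+\sigma\kappa X$ give

$$\frac{\mathcal T_1-\mathcal T_2}{u_1^2-u_2^2}=f_1\Big(\frac w\sigma+\frac{\kappa X}\Delta-\mathcal T_2\Big).$$

The operator representing $S_1-2u_1(T_1-T_2)/(u_1^2-u_2^2)$ is therefore

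$$u_1f_1\mathcal D+u_1f_1\Big(q^2-\kappa^2-\frac{2\kappa}\Delta\Big)X+f_1N,\qquad N=u_1\Big(C-2\kappa w-\frac{2w}\sigma\Big)+y\,\mathfrak dw_1 .$$

The first term annihilates $Z$, and the second vanishes by (10). The function $N$ is the same for every $\alpha$, and is a Laurent polynomial in $y^2$ with powers from $y^{-2\epsilon}$ to $y^{2n-2}$. Condition (14) states that $N(u_1)=0$. After removal of its pole at $y=0$, $f_1N$ is thus a polynomial in $y^2$ of degree at most $n-2$. Its sum vanishes by (S16).

The case $i=2$ is symmetric. For $s=1$ the same calculation applies with $\kappa^2=q^2$, omitting the terms in $\mathcal T_2$, $1/\sigma$ and $1/\Delta$. This completes the proof of the first result.

## IV. Local completeness

We set $k_z=0$ and $\delta_+\ne\pm\delta_-$, so that $q\ne0$ for $\omega\ne0$. At most one $\delta_\pm$ vanishes, and we may assume $\delta_-\ne0$. The argument follows the duality method of Malgrange's approximation theorem [24], with separated modes in place of exponentials.

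**Reduction to polarizations.** For a complex covector $p\in\mathbb C^D$ at $x$, let $\hat p_\pm=(p_\pm,\mathrm iM_\pm)$ be the symbols of $D^\pm$. They are injective linear functions of $p$. The form $\mathcal Q(p)=\hat p_+^2=\hat p_-^2$ is the inverse $D$-dimensional string-frame metric.

For null $p$, say that $\varepsilon\in\hat p_+^\perp\otimes\hat p_-^\perp$ is *attained* if there are solutions $\gamma_\lambda$ of (8), each a finite sum of separated and pure gauge modes, such that

$$\lambda^{-|\beta|}\partial^\beta\gamma_\lambda(x)\to p^\beta\varepsilon\qquad(\lambda\to\infty)$$

for every multi-index $\beta$. We show below that attained polarizations span $\hat p_+^\perp\otimes\hat p_-^\perp$ for a Zariski-dense set of null $p$. We first deduce the result from this.

Introduce $\zeta_\pm\in\mathbb C^{D'}$, with $D'=D+d$, and the ideal $I=(\mathcal Q,\ \zeta_+\cdot\hat p_+,\ \zeta_-\cdot\hat p_-)$. Over $p\ne0$ its zero set is smooth and irreducible of dimension $D+2D'-3$, and the three differentials are independent. The part over $p=0$ has dimension $2D'$, which is smaller because $D\ge4$. So $I$ is a generically reduced complete intersection with irreducible zero set. By the unmixedness theorem [25], it is prime.

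Let $\mathsf l$ be a linear functional of order $K$ at $x$ that annihilates all separated and pure gauge solutions of (8). Its principal symbol, bilinear in $\zeta_\pm$, annihilates every attained polarization. It therefore vanishes on the zero set of $I$ and belongs to $I$. By homogeneity, it is the symbol of a combination of derivatives of the three tensor equations in (8).

Subtracting that combination lowers the order of $\mathsf l$ without changing its values on solutions. By induction, $\mathsf l$ annihilates every solution. Duality in the finite-dimensional space of $K$-jets then gives the result.

**Large quantum numbers.** Let $p$ be null, with components $(-\mathrm i\omega,\mathrm im_j,p_\alpha)$, real $\omega\ne0$, integer $m_j$ and complex $p_\alpha$. Such covectors are Zariski dense in the null cone. Use the labels $\lambda(\omega,m_j)$ with $\lambda\in\mathbb N$, and initial data $R_\alpha=1$, $R_\alpha'=\lambda p_\alpha$ at $x$. Below, $w$, $k$, $q$ and $M_\pm$ denote their values at $\lambda=1$.

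Let $C^0$ be the Laurent polynomial of the same shape as $C$, with polar coefficient $-\epsilon(w_*^2/c+q^2c)$, such that

$$C^0(y_\alpha)=X_\alpha p_\alpha^2-w^2/X_\alpha-q^2X_\alpha .$$

Its leading coefficient is $M^2$ because $p$ is null. Take the polynomial part of $C$ to be $\lambda^2$ times that of $C^0$. In every case below, (13) then gives $R_\alpha^{(j)}=\lambda^j(p_\alpha^j+O(\lambda^{-1}))$ at $x$. All estimates are understood with one additional power of $\lambda$ per derivative.

Put $P_\pm=C^0\pm2qw$, whose leading coefficient is $M_\pm^2$. Partial fractions give

$$p_\pm\cdot(u-h)^{-1}p_\pm=\frac{u\,P_\pm(u)}{\prod_\alpha(u^2-y_\alpha^2)}.\tag{S17}$$

The $n-1$ lower coefficients of $C^0$ can be chosen freely through the $p_\alpha$. For generic $p$, the zeros of $P_\pm$ are therefore simple, nonzero and different from the $\pm y_\alpha$. They also avoid the zeros of $w$, so $P_+$ and $P_-$ have no common zero.

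The polynomial $u^{1+\epsilon}P_\pm(u)$ has $D-1$ zeros $u_\pm$, or $D-3$ if $M_\pm=0$. In even dimensions one of them is $u_\pm=0$. By (S17), the vectors $\varepsilon_\pm=(u_\pm-h)^{-1}p_\pm$ are orthogonal to $p_\pm$.

For generic $p$, the vector $p_\pm$ is cyclic for $h$, whose minimal polynomial has degree $D$. Clearing denominators shows that the $\varepsilon_\pm$ are independent, and that $p_+$ and $hp_+$ can be adjoined when $M_+=0$. Hence $\hat p_\pm^\perp$ has a basis consisting of $\hat p_\pm$, the spectators and the $\varepsilon_\pm$, together with $hp_+$ when $M_+=0$.

**Finite roots.** Divide (14) by $\lambda^2$ and solve it near $\lambda=\infty$ by the implicit function theorem. Take $\kappa_1/\lambda\to-q$ for the first index and $\kappa_2/\lambda\to q$ for the second.

If $u_\pm\ne0$, the limiting condition is $P_\pm(u)=0$, which has a simple root there. If $u_\pm=0$, put $u=\bar u/\lambda$. The limiting condition is then

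$$P_\pm(0)=\frac{w_*\mp qc}{\bar u},$$

again with a simple root for generic $p$. This treats $s=1$. It also treats $s=2$ unless $u_+=u_-=0$, because the limiting conditions then decouple.

If $u_+=u_-=0$, rescale both roots and put $\kappa_i=\lambda\bar\kappa_i$. The limiting system is

$$\bar u_i\Big[C^0(0)-2\bar\kappa_iw_*-\frac{2w_*}{\bar u_1+\bar u_2}\Big]=w_*+\bar\kappa_ic,\qquad\bar\kappa^2+\frac{2\bar\kappa}{\bar u_1-\bar u_2}=q^2 .$$

With $\theta=\bar\kappa(\bar u_1-\bar u_2)$, the sum and difference of the first two equations reduce the system to

$$\theta+2=\frac{C^0(0)\,[C^0(0)+2q^2c]}{P_+(0)P_-(0)},\qquad\bar u_1+\bar u_2=\frac{2w_*(\theta+2)}{C^0(0)},\qquad\bar\kappa^2=\frac{q^2\theta}{\theta+2}.$$

For generic $p$ this triangular system has a simple solution with $\bar u_1\bar u_2\ne0$ and $\bar u_1^2\ne\bar u_2^2$.

In all these cases $\eta=O(\lambda^{-1})$ and $\nu_\pm=u_\pm+O(\lambda^{-1})$. Equation (S11) gives $A^\pm=\lambda\varepsilon_\pm Z+O(1)$. Moreover $\vartheta=O(\lambda)$. This is immediate unless both roots tend to zero. In that case $\sigma\sim\lambda^{-1}$, but $\xi\cdot(A^--A^+)=O(1)$ because $\xi\cdot h^{-1}\xi=0$. Equation (S14) now gives

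$$\gamma=\lambda^2\,\varepsilon_+\otimes\varepsilon_-\,Z+O(\lambda),$$

so every $\varepsilon_+\otimes\varepsilon_-$ is attained.

For an $s=0$ potential $Z$, the vectors $D^\pm Z$ (with their torus components) and $\mathsf nZ$ are transverse solutions of the vector wave equations. So are the $s=1$ vectors. Their leading terms are $\hat p_\pm$, $\mathsf n$ and $\varepsilon_\pm$. Applying $\mathcal G_\mp$ to them, or tensoring them with a spectator, attains all remaining products of these basis vectors. This completes the proof when $M_+\ne0$.

**The case $M_+=0$.** It remains to attain the products containing $hp_+$. Now $P_+=P_1y^{2n-4}+\cdots$, with $P_1\ne0$ generically. Put $u_1=\lambda\bar u$. For $s=2$, Eq. (10) gives $\kappa=-\lambda q-1/\Delta+O(\lambda^{-3})$, and the resulting correction to $-2\kappa w$ cancels the leading part of $2w/\sigma$ in (14). For both $s=1$ and $s=2$, the limiting condition is

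$$P_1+(D-3)(k-q)\,\bar u=0 .$$

It has a simple nonzero root because $k-q=-\mathrm i\omega_+\ne0$. For $s=2$, the second root tends to any chosen $u_-$ as before.

The large root contributes only $O(1)+O(\lambda^{-2})\partial$ to the operator $\mathcal D$. Let $Z'$ be the potential of the sector $s-1$ obtained by deleting this root, with the same labels, separation constants and initial data. For $s=2$, its remaining root is adjusted by $O(\lambda^{-2})$ to satisfy (14). The derivatives of $Z'$ and $Z$ at $x$ agree to relative order $\lambda^{-2}$.

For $s=1$, the transverse vector solution

$$u_1A_1-D^+Z'=hA_1+D^+(Z-Z')$$

has leading term $hp_+Z/\bar u$. As above, it attains the products of $hp_+$ with $\hat p_-$ and with the spectators.

For $s=2$, let $\Lambda^-$ be the $s=1$ vector built from $Z'$. Since $\alpha_1^-=O(\lambda^{-2})$ and $\kappa_2=\lambda q+O(\lambda^{-1})$, we have $A^--\Lambda^-=O(\lambda^{-1})$. Also $\nu_+=\lambda\bar u+O(1)$, so (S13) gives $\gamma=(\lambda/\bar u)\,p_+\otimes\varepsilon_-Z+O(1)$. Therefore

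$$\nu_+\gamma-\mathcal G_+\Lambda^-=\mathcal X_+\gamma+\mathcal G_+(A^--\Lambda^-)=\frac\lambda{\bar u}\,hp_+\otimes\varepsilon_-\,Z+O(1).$$

The left side is a separated mode plus a pure gauge solution of (8). Thus $hp_+\otimes\varepsilon_-$ is attained, which completes the proof of the second result.
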